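\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Large Deviations from a Product Inequality]{Large Deviations and Effective Equidistribution from a Product Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a half-page proof of Khayutin's large deviation theorem for averaging operators, and remove its multiplicative constant. The proof rests on one inequality for products along orbits.

The same inequality yields his theorems on effective equidistribution, on effective rigidity of the measure of maximal entropy and on non-escape of mass. Buildings, the Brin--Katok theorem and the ergodic decomposition are not needed. In the rigidity theorem the exponent improves from $1/2-\varepsilon$ to $1/2$.
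\end{abstract}
\maketitle

\section{Introduction}
\subsection{State Spaces and the Product Inequality}
Let $\sigma$ be a measure-preserving map of a probability space $(Y,m)$. A \emph{state space} is a measurable quotient $X$ of $Y$, on which $\sigma$ need not act. Compressing the Koopman operator to $L^2(X)$ gives an \emph{averaging operator} $T$. Write $\lambda$ for its norm on the space $L^2_0(X)$ of functions of mean zero. Transition operators of Markov chains and Hecke operators are the basic examples.

Under a Markov-type hypothesis, property (M), Khayutin \cite{Kh} proved a large deviation theorem in terms of $\lambda$. He deduced from it an effective equidistribution theorem and two theorems on measures of high entropy. We obtain all four from the inequality
\begin{equation}\label{eq:intro}
\int_Y\prod_{i=0}^{n-1}\frac{\rho(\sigma^iy)}{\lambda\rho(\sigma^iy)+(1-\lambda)m(\rho)}\dif m(y)\leq1
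\end{equation}
for positive functions $\rho$ on $X$, and its analogue for $T^k$. No result of \cite{Kh} is used. Beyond standard facts about entropy, the only outside input is the decay of matrix coefficients. It is an input to \cite{Kh} as well, and it enters only the two arithmetic theorems.

\subsection{Large Deviations}
Put $D(\tau\,\|\,\beta)\coloneqq\tau\log\frac{\tau}{\beta}+(1-\tau)\log\frac{1-\tau}{1-\beta}$.

\begin{thm*}[Theorem \ref{thm:LD}]
Assume property (M). Let $\varphi\colon X\to[0,1]$ be measurable, let $k\geq1$ be an integer and set $\beta=\lambda^k+(1-\lambda^k)m(\varphi)$. If $\beta\leq\tau\leq1$ then
\[
m\Big(y\Bigm|\frac1n\sum_{i=0}^{n-1}\varphi(\sigma^iy)\geq\tau\Big)\leq\exp\Big[-\frac nk D(\tau\,\|\,\beta)\Big].
\]
\end{thm*}

In \cite[Theorem 3.2]{Kh} the right side has the extra factor $k\exp D(\tau\,\|\,m(\varphi))$. The proof there bounds an exponential moment by the norm of a tilted operator, estimates this norm by Kahale's method \cite{Kahale}, and optimizes the tilt. The norm estimate can also be read off from the matrix decomposition used for expander walks \cite[Chapter 4]{Vadhan}.

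Sharper estimates of the norm go back to Le\'on and Perron \cite{LP}, see also \cite{Mia,FJS}. They compare $T$ with the lazy chain $Qf=\lambda f+(1-\lambda)m(f)$. The shortest treatment we know, and the closest to ours, is Kachaiev's \cite{Kac}, which proves a bound with a Gaussian rate. He factors $T$ through $Q^{1/2}$, reduces the norm bound to a scalar resolvent condition, and verifies this condition for exponential weights.

The two Cauchy--Schwarz inequalities in our proof correspond to his first two steps. The difference is in the weight. We use the Donsker--Varadhan weight $\rho/Q\rho$ of the lazy chain \cite{DV}, for which the resolvent condition holds identically. There is then no condition to verify, no tilted norm to compute and no parameter to optimize. For this theorem alone the saving is necessarily modest. The saving is much larger for the three theorems below.

\subsection{Effective Rigidity}
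Let $Y=\Gamma\backslash G_S$ be a congruence quotient of a simply connected absolutely almost simple $\mathbb{Q}$-group, as in \S\ref{sec:arith}. Let $a\in G_p$, with $p\in S$ finite, be an element lying in no compact subgroup.

\begin{thm*}[Theorem \ref{thm:rigidity}]
For each compact open $K_0<G_p$ there is an effective constant $C=C(G_p,K_0,a)$ such that
\[
|\mu(\varphi)-m(\varphi)|\leq C\,(h_m(a)-h_\mu(a))^{1/2}
\]
for all $a$-invariant probability measures $\mu$ and all Borel $\varphi\colon Y/K_0\to[0,1]$.
\end{thm*}

In \cite[Theorem 6.10]{Kh} the exponent is $1/2-\varepsilon$, the element $a$ is rational, regular and semisimple, and $K_0$ contains the pointwise stabilizer of an apartment. The exponent $1/2$ was obtained by R\"uhr \cite{Ruhr} for compact $p$-adic quotients. Kim and Mor \cite{KM} recently obtained it for real quotients, using a martingale argument, quantitative non-divergence and local entropy estimates.

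We replace the two long parts of the original proof. The first is the construction of state spaces with property (M) from the Bruhat--Tits building. Here they exist because a non-increasing sequence of indices stabilizes, which is the first step of Willis's tidying procedure \cite{Willis}.

The second is the passage from large deviations to entropy, through a packing of Bowen balls, a non-compact Brin--Katok theorem and the ergodic decomposition. Here it is an application of Jensen's inequality, Proposition \ref{prop:entropy}. This is a form of the easy half of the variational principle \cite[Chapter 9]{Walters}, compare also \cite{Young}. Our proof uses a continuous partition of unity; see \cite{Carrand} for such partitions in entropy theory.

\subsection{Non-Escape of Mass}
Suppose now that $a$ is also rational, $\mathbb{Q}_p$-regular and semisimple. Let $\eta(a)<1$ and $r\in\{1,2\}$ be the decay parameters recalled in \S\ref{sec:decay}.

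\begin{thm*}[Theorem \ref{thm:escape}]
If $a$-invariant probability measures $\mu_i$ converge weak-$*$ to $\mu$ and $h=\limsup_i h_{\mu_i}(a)$, then
\[
\mu(Y)\geq1-2r\frac{h_m(a)-h}{-\log\eta(a)}.
\]
\end{thm*}

This is the bound of \cite[Theorem 7.5]{Kh}. It comes from taking $\rho$ in \eqref{eq:intro} to be large near infinity.

\subsection{Effective Equidistribution}
Extending the method of Linnik and of Ellenberg, Michel and Venkatesh \cite{EMV}, \cite[Theorem 5.10]{Kh} treats measures whose Bowen balls are small on average at a single scale. The two theorems above no longer depend on it. We prove it as Theorem \ref{thm:effective}, with a smaller error term, by a standard second moment computation in place of the inductive packing argument.

\section{Large Deviations}
\subsection{Standing Assumptions}
Let $\sigma$ preserve the probability space $(Y,\mathcal{Y},m)$, and identify the state space $X$ with a sub-$\sigma$-algebra $\mathcal{X}\subseteq\mathcal{Y}$. Put
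\[
Uf\coloneqq f\circ\sigma,\qquad Pf\coloneqq\mathbb{E}(f\mid\mathcal{X}),\qquad T\coloneqq PUP,\qquad\lambda\coloneqq\|T\|_{L^2_0(X)}.
\]
The operator $T$ fixes constants and preserves $L^2_0(X)$.

\begin{defi}[{\cite[Definition 2.6]{Kh}}]
\emph{Property (M)} means that $PU=PUP$ on some closed subspace $\mathcal{M}\subseteq L^2(Y)$ which contains $L^2(X)$ and is stable under $U$ and under multiplication by $L^\infty(X)$.
\end{defi}

We assume property (M) in this section. By induction on $k$ it gives
\begin{equation}\label{eq:M}
PU^kf=T^kPf\qquad(f\in\mathcal{M},\ k\geq1).
\end{equation}
A \emph{weight} is a positive function bounded away from $0$ and $\infty$.

\subsection{The Product Inequality}
\begin{lem}\label{lem:product}
Let $k\geq1$ and $\|T^k\|_{L^2_0(X)}\leq\theta\leq1$. For an $\mathcal{X}$-measurable weight $\rho$ put
\[
w\coloneqq\frac{\rho}{\theta\rho+(1-\theta)m(\rho)}.
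\]
Then $\int\prod_{i=0}^{n-1}(w\circ\sigma^i)^{1/k}\dif m\leq1$ for all $n\geq1$.
\end{lem}
\begin{proof}
Let $f_j\coloneqq\prod_{i=0}^{j-1}w\circ\sigma^{ki}$ and $g_j\coloneqq Pf_j$. Since $f_0=1$ and $f_{j+1}=w\,U^kf_j$, all $f_j$ lie in $\mathcal{M}$, and $g_{j+1}=w\,T^kg_j$ by \eqref{eq:M}. For real $g\in L^2(X)$ define
\[
N(g)^2\coloneqq m(g)^2+\theta\|g-m(g)\|_2^2=\theta\,m(g^2)+(1-\theta)\,m(g)^2.
\]
Then
\[
N(g_{j+1})^2\leq m(g_{j+1}^2/w)=\langle g_{j+1},T^kg_j\rangle\leq N(g_{j+1})N(g_j).
\]
The first inequality holds because $1/w=\theta+(1-\theta)m(\rho)/\rho$ and, by Cauchy--Schwarz, $m(g)^2\leq m(\rho)\,m(g^2/\rho)$. The second is Cauchy--Schwarz in $\mathbb{R}^2$, applied to
\[
\langle g,T^kg'\rangle\leq m(g)m(g')+\theta\|g-m(g)\|_2\|g'-m(g')\|_2.
\]
Therefore $m(f_j)=m(g_j)\leq N(g_j)\leq N(g_0)=1$.

Now group the times $0\leq i<n$ by their residue $l$ modulo $k$, as in \cite[\S5]{Hoeffding}. The integrand becomes the geometric mean of $k$ functions of the form $f_j\circ\sigma^l$. It is at most their arithmetic mean, whose integral is at most $1$.
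\end{proof}

\subsection{The Rate Function}
\begin{thm}\label{thm:LD}
Let $\varphi\colon Y\to[0,1]$ be $\mathcal{X}$-measurable and $A_n\coloneqq\frac1n\sum_{i=0}^{n-1}\varphi\circ\sigma^i$. Let $k\geq1$, $\theta=\lambda^k$ and $\tau\in[0,1]$.
\begin{enumerate}[label=(\alph*)]
\item If $\tau\geq\beta\coloneqq\theta+(1-\theta)m(\varphi)$ then $m(A_n\geq\tau)\leq e^{-nD(\tau\|\beta)/k}$.
\item If $\tau\leq\beta'\coloneqq(1-\theta)m(\varphi)$ then $m(A_n\leq\tau)\leq e^{-nD(\tau\|\beta')/k}$.
\end{enumerate}
\end{thm}
\begin{proof}
Replacing $\varphi$ by $1-\varphi$ turns (b) into (a). In (a) the cases $\tau=\beta$ and $\beta=0$ are trivial, and $\tau=1$ follows by letting $\tau\uparrow1$. So let $0<\beta<\tau<1$ and put
\[
\ell(x)\coloneqq x\frac{\tau}{\beta}+(1-x)\frac{1-\tau}{1-\beta},\qquad\rho\coloneqq\ell(\varphi).
\]
As $\ell$ is affine and increasing,
\[
\theta\rho+(1-\theta)m(\rho)=\ell\big(\theta\varphi+(1-\theta)m(\varphi)\big)\leq\ell(\beta)=1.
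\]
Hence $w\geq\rho$, and by concavity of the logarithm
\[
\log w\geq\varphi\log\frac{\tau}{\beta}+(1-\varphi)\log\frac{1-\tau}{1-\beta}.
\]
The right side is affine and increasing in $\varphi$, and equals $D(\tau\,\|\,\beta)$ at $\varphi=\tau$. So the integrand of Lemma \ref{lem:product} is at least $e^{nD(\tau\|\beta)/k}$ on $\{A_n\geq\tau\}$, and Markov's inequality finishes the proof.
\end{proof}

\section{Walks on \texorpdfstring{$S$}{S}-Arithmetic Quotients}
\subsection{Standing Assumptions}\label{sec:arith}
Let $\mathbf{G}$ be a connected, simply connected, absolutely almost simple $\mathbb{Q}$-group. Let $S\ni\infty$ be a finite set of places, containing a prime $p$ for which $G_p\coloneqq\mathbf{G}(\mathbb{Q}_p)$ is not compact. Write
\[
G_S\coloneqq\prod_{v\in S}\mathbf{G}(\mathbb{Q}_v)=G'\times G_p.
\]
Let $\Gamma<\mathbf{G}(\mathbb{Q})$ be a congruence lattice in $G_S$, and let $m$ be the Haar probability measure on $Y\coloneqq\Gamma\backslash G_S$. Since $\Gamma$ embeds in $\mathbf{G}(\mathbb{R})$, it meets the normal subgroup $G_p$ trivially. Thus $G_p$ acts freely on $Y$.

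Fix $a\in G_p$ lying in no compact subgroup, and set $\sigma y\coloneqq ya^{-1}$. We write $h_\mu(a)$ for the entropy of $\sigma$ with respect to $\mu$. The number $h_m(a)$ is finite and depends only on $\Ad a$, see \cite[\S7]{EL}.

For $B\subseteq G_S$ put $yB\coloneqq\{yb\mid b\in B\}$ and $B_n\coloneqq\bigcap_{i=0}^{n-1}a^{-i}Ba^i$. Then
\begin{equation}\label{eq:bowen}
\sigma^i(yB_n)\subseteq(\sigma^iy)B\qquad(0\leq i<n).
\end{equation}

\subsection{Tidy Subgroups}
\begin{defi}
A compact open subgroup $K<G_p$ is \emph{tidy} if the index $q=[K_n:K_{n+1}]$ is the same for all $n\geq1$.
\end{defi}
This is the condition called ``tidy above'' in Willis's theory.

\begin{prop}\label{prop:tidy}
Every compact open subgroup of $G_p$ contains a tidy one. If $K$ is tidy then
\begin{enumerate}[label=(\alph*)]
\item the state space $X=Y/K$ has property (M);
\item $m(yB_n)\geq e^{-nh_m(a)}m(yB)$ for all $y\in Y$, $n\geq1$ and $B=B'\times K$ with $B'\subseteq G'$ open.
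\end{enumerate}
\end{prop}
\begin{proof}
Let $L<G_p$ be compact and open. The stabilizer in $L_n$ of the point $aL\in G_p/L$ is $L_n\cap aLa^{-1}=aL_{n+1}a^{-1}$. As $G_p$ is unimodular,
\begin{equation}\label{eq:index}
[L_n:L_{n+1}]=|L_naL/L|.
\end{equation}
The right side does not increase with $n$, so it is constant from some $n=N$ on. Since $(L_N)_n=L_{N+n-1}$, the subgroup $L_N$ is tidy.

Now let $K$ be tidy. By \eqref{eq:index} the nested orbits $K_naK/K$ all have $q$ points, so they coincide.

(a) Let $W\coloneqq K\cap aKa^{-1}$. The equality of orbits says that $K=K_nW$, and inverting gives $K=WK_n$. So if $f\in L^2(Y)$ is $K_n$-invariant then $Pf(y)=\int_Wf(y\omega)\dif\omega$. Since $a^{-1}Wa\subseteq K$,
\begin{align*}
PUPf(y)&=\int_W\int_Kf\big(yu(a^{-1}\omega a)a^{-1}\big)\dif u\dif\omega\\
&=\int_Kf(yua^{-1})\dif u=PUf(y).
\end{align*}
Moreover $Uf$ is $K_{n+1}$-invariant. We may therefore take $\mathcal{M}$ to be the closure of $\bigcup_nL^2(Y)^{K_n}$.

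(b) The set $yB$ is a union of $q^{n-1}$ right translates of $yB_n$, so it suffices to show that $\log q\leq h_m(a)$. By compactness, $K_\infty\coloneqq\bigcap_nK_n$ is still transitive on $KaK/K$. Let $\mathcal{A}$ be the $\sigma$-algebra of $K_\infty$-invariant Borel sets and let $\xi$ be a finite Borel partition of $X$. For $i\geq0$ the partition $\sigma^{-i}\xi$ is $\mathcal{A}$-measurable, hence
\[
h_m(a)\geq H_m\Big(\sigma\xi\Bigm|\bigvee_{i\geq0}\sigma^{-i}\xi\Big)\geq H_m(\sigma\xi\mid\mathcal{A}).
\]
For $C\in\xi$, the number $m(\sigma C\mid\mathcal{A})(y)=\int_{K_\infty}1_C(yua)\dif u$ is the proportion of the set $yKaK/K\subseteq X$ that lies in $C$. This set has exactly $q$ points, because $G_p$ acts freely. Let $\xi$ run through a refining sequence that separates the points of $X$. Then $H_m(\sigma\xi\mid\mathcal{A})\to\log q$ by bounded convergence.
\end{proof}

\begin{remark}\label{rem:explicit}
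Small tidy subgroups can also be written down. Split the Lie algebra of $G_p$ into the parts where the eigenvalues of $\Ad a$ have absolute value $\leq1$ and $>1$. Choose lattices $\Lambda_1,\Lambda_2$ in them, stable under $\Ad a$ and $\Ad a^{-1}$ respectively. For large $l$ the set $K=\exp p^l(\Lambda_1\oplus\Lambda_2)$ is a subgroup. It is tidy because $K_n=\exp p^l(\Lambda_1\oplus(\Ad a)^{1-n}\Lambda_2)$.
\end{remark}

\subsection{Norms of Hecke Operators}\label{sec:decay}
For $K<G_p$ compact open and $g\in G_p$, let $\lambda_K(g)$ be the supremum of $|\int f_1(yg^{-1})f_2(y)\dif m|$ over $K$-invariant unit vectors $f_1,f_2\in L^2_0(Y)$. If $K$ is tidy then $\|T^k\|_{L^2_0(Y/K)}=\lambda_K(a^k)$ by \eqref{eq:M}.

Set $r=2$ if $\mathbf{G}$ has $\mathbb{Q}_p$-rank one, and $r=1$ otherwise. If $a$ is $\mathbb{Q}_p$-regular and semisimple, consider the non-multipliable roots of the split part of a maximal torus containing $a$. Order them so that $|\alpha(a)|_p\leq1$ for positive $\alpha$. Define $\eta(a)\coloneqq\prod_\alpha|\alpha(a)|_p$, where $\alpha$ runs over Oh's maximal strongly orthogonal system of positive roots \cite{Oh}. We quote the following bounds.

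\begin{thm}\label{thm:decay}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \textup{(Property $(\tau)$, \cite{Clozel}, \cite[\S4]{EMMV}.)} There are effective constants $\delta=\delta(G_p)>0$ and $c=c(G_p,K)$ with $\lambda_K(g)\leq c\,\Xi(g)^\delta$ for all $g\in G_p$. Here $\Xi$ is the Harish-Chandra function of $G_p$, which tends to $0$ at infinity.
\item \textup{(\cite{Oh}, \cite{COU}, \cite[\S3]{GMO}.)} Let $a\in\mathbf{G}(\mathbb{Q})$ be $\mathbb{Q}_p$-regular and semisimple. For each $\varepsilon>0$ there is $c>0$ with $\lambda_K(a^k)\leq c\,\eta(a)^{k(1/2-\varepsilon)/r}$ for all $k\geq1$.
\end{enumerate}
\end{thm}

\section{Application to Equidistribution}
This section is not used later, and its setting is more general. Let $\Gamma$ be a lattice in a second countable locally compact group $G$. Let $m$ denote both the Haar probability measure on $Y=\Gamma\backslash G$ and the compatible Haar measure on $G$. Fix $a\in G$ and put $\sigma y=ya^{-1}$. Let $K<G$ be a compact subgroup such that $Y/K$ has property (M). For integers $s\leq0\leq t$ write $n=t-s+1$ and $B^{(s,t)}\coloneqq\bigcap_{i=s}^ta^{-i}Ba^i$.

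\begin{thm}\label{thm:effective}
Let $\mu$ be an $a$-invariant probability measure, $\Omega\subseteq Y$ a compact set and $B,V\subseteq G$ Borel identity neighborhoods. Assume that $VV^{-1}\subseteq B$, that $v\mapsto yv$ is injective on $V$ for each $y\in\Omega$, and that for some $\alpha,h\in\mathbb{R}$ and $C>0$
\[
\int_\Omega\mu\big(yB^{(s,t)}\big)\dif\mu(y)\leq e^{-\alpha n},\qquad m\big(V^{(s,t)}\big)\geq Ce^{-hn}.
\]
Let $\varphi\colon Y\to[0,1]$ and $\psi\colon Y/K\to[0,1]$ be Borel functions such that almost every $v\in V$ satisfies $\psi(yv)\geq\varphi(y)$ for all $y$. Let $0<\kappa<\mu(\Omega)$ and $k\geq1$, and suppose that
\[
\tau\coloneqq1-\frac{1-\mu(\varphi)}{\kappa}\ \geq\ \beta\coloneqq\lambda^k+(1-\lambda^k)m(\psi).
\]
Then
\[
\frac1kD(\tau\,\|\,\beta)\leq h-\alpha-\frac1n\log\big[C(\mu(\Omega)-\kappa)^2\big].
\]
\end{thm}
\begin{remark}
To recover \cite[Theorem 5.10(a)]{Kh}, where $\varphi$ is $K$-invariant and lower semicontinuous and $B_0\subseteq N_G(K)$, take $V=B_0^{-1}$ and $\psi(y)=\operatorname{ess\,sup}_{b\in B_0}\varphi(yb)$, and divide by $-\log\lambda$. Part (b) there is the same statement for $1-\varphi$. In the arXiv text of \cite{Kh} the $O(1/n)$ term is displayed without the factor $1/(-\log\lambda)$ that its proof produces.
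\end{remark}
\begin{proof}
Write $Af\coloneqq\frac1n\sum_{i=s}^tf\circ\sigma^i$ and $W\coloneqq V^{(s,t)}$. Put $E\coloneqq\Omega\cap\{A\varphi\geq\tau\}$ and $Z\coloneqq\{A\psi\geq\tau\}$. Markov's inequality for $1-A\varphi$ gives $\mu(E)\geq\mu(\Omega)-\kappa$.

For $y\in E$ the set $yW$ has measure $m(W)$. Since $\sigma^i(yv)=(\sigma^iy)a^iva^{-i}$, it lies in $Z$ up to a null set. It meets $y'W$ only if $y'\in yWW^{-1}\subseteq yB^{(s,t)}$. Hence the function $F\coloneqq\int_E1_{yW}\dif\mu(y)$ satisfies
\begin{gather*}
\int_ZF\dif m=\mu(E)m(W),\\
\int F^2\dif m=\int_E\int_Em(yW\cap y'W)\dif\mu(y')\dif\mu(y)\leq m(W)e^{-\alpha n}.
\end{gather*}
By Cauchy--Schwarz, $m(Z)\geq\mu(E)^2m(W)e^{\alpha n}$. By Theorem \ref{thm:LD} and the invariance of $m$, we have $m(Z)\leq e^{-nD(\tau\|\beta)/k}$. Comparing the two bounds gives the claim.
\end{proof}

\section{Effective Rigidity of the Haar Measure}
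We return to the setting of \S\ref{sec:arith}.

\begin{prop}\label{prop:entropy}
Let $w$ be a continuous weight on $Y$ with $\int\prod_{i=0}^{n-1}w\circ\sigma^i\dif m\leq1$ for all $n$. Then every $a$-invariant probability measure $\mu$ satisfies
\[
h_\mu(a)+\mu(\log w)\leq h_m(a).
\]
\end{prop}
\begin{proof}
Fix $\varepsilon>0$ and a finite Borel partition $\xi$ of $Y$. Write $\xi(y)$ for the atom containing $y$.

\emph{Smoothing the partition.} There are continuous weights $\psi_C$, $C\in\xi$, with
\[
\sum_C\psi_C=1,\qquad\int\log\psi_{\xi(y)}(y)\dif\mu(y)>-\varepsilon.
\]
Indeed, take $\psi_C=(u_C+\delta)/\sum_{C'}(u_{C'}+\delta)$ with $u_C\colon Y\to[0,1]$ continuous. As $u_C\to1_C$ $\mu$-almost everywhere, the integral tends to $\log\frac{1+\delta}{1+|\xi|\delta}$, which exceeds $-\varepsilon$ for small $\delta>0$.

For an open identity neighborhood $B=B'\times K$ with $K$ tidy, put
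\[
F(y)\coloneqq\inf_{b\in B}\log(\psi_{\xi(y)}w)(yb).
\]
This function is bounded, and upper semicontinuous on each atom. Such $B$ can be taken arbitrarily small, so by bounded convergence we can fix $B$ with $\mu(F)>\mu(\log w)-\varepsilon$.

\emph{Comparing two measures on words.} For $c=(C_0,\dots,C_{n-1})\in\xi^n$ let
\[
\nu(c)\coloneqq\int\prod_{i=0}^{n-1}(\psi_{C_i}w)\circ\sigma^i\dif m.
\]
By hypothesis $\sum_c\nu(c)\leq1$. Put $c_n(y)\coloneqq(\xi(\sigma^iy))_{0\leq i<n}$. Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
H_\mu\Big(\bigvee_{i=0}^{n-1}\sigma^{-i}\xi\Big)\leq-\int\log\nu(c_n(y))\dif\mu(y).
\end{equation}
Restrict the integral defining $\nu(c_n(y))$ to $yB_n$. By \eqref{eq:bowen} the integrand is at least $\exp\sum_{i<n}F(\sigma^iy)$ there. So Proposition \ref{prop:tidy}(b) gives
\[
R_n(y)\coloneqq\frac1n\Big[\sum_{i=0}^{n-1}F(\sigma^iy)-\log\nu(c_n(y))\Big]\leq h_m(a)-\frac{\log m(yB)}{n}.
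\]
As $m(yB)>0$, we have $\limsup_nR_n\leq h_m(a)$ everywhere. The $R_n$ are uniformly bounded, because each $\psi_Cw$ is a weight. By \eqref{eq:gibbs}, the invariance of $\mu$ and Fatou's lemma,
\[
h_\mu(a,\xi)+\mu(F)\leq\limsup_{n\to\infty}\mu(R_n)\leq h_m(a).
\]
Since $\varepsilon$ and $\xi$ were arbitrary, the proposition follows.
\end{proof}

Let $K$ be tidy and $\lambda_K(a^k)\leq\theta\leq1$. Applying the proposition to the weight $w^{1/k}$ of Lemma \ref{lem:product}, we get
\begin{equation}\label{eq:master}
\int\log\Big(\theta+(1-\theta)\frac{m(\rho)}{\rho}\Big)\dif\mu\geq-k\,\big(h_m(a)-h_\mu(a)\big)
\end{equation}
for every continuous weight $\rho$ on $Y/K$ and every $a$-invariant probability measure $\mu$. Each of the two remaining theorems comes from one choice of $\rho$.

\begin{thm}\label{thm:rigidity}
Let $K_0<G_p$ be a compact open subgroup. There is an effective constant $C$, depending only on $G_p$, $K_0$ and $a$, such that
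\[
|\mu(\varphi)-m(\varphi)|\leq C\,(h_m(a)-h_\mu(a))^{1/2}
\]
for all $a$-invariant probability measures $\mu$ and all Borel $\varphi\colon Y/K_0\to[0,1]$.
\end{thm}
\begin{remark}
The entropy defect is at most $h_m(a)$, so the bound with exponent $1/2-\varepsilon$ follows, with constant $C\,h_m(a)^\varepsilon$.
\end{remark}
\begin{proof}
Choose a tidy $K\subseteq K_0$, for instance from Remark \ref{rem:explicit}. The positive powers of $a$ are unbounded, so Theorem \ref{thm:decay}(a) provides $k=k(G_p,K,a)$ with $\lambda_K(a^k)\leq1/2$. We show that $C=\sqrt{2k}$ works.

By approximation in $L^1(Y/K,\mu+m)$ we may assume that $\varphi\colon Y/K\to[0,1]$ is continuous. Then $d\coloneqq\mu(\varphi)-m(\varphi)$ lies in $(-1,1)$, because $m$ has full support. The weight $\rho\coloneqq1+d(2\varphi-1)$ satisfies $\rho(2-\rho)\geq1-d^2$ and $\mu(\rho)-m(\rho)=2d^2$. By the inequality of the means,
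\[
m(\rho)\,\mu(1/\rho)\leq\frac{m(\rho)\,(2-\mu(\rho))}{1-d^2}\leq1-d^2.
\]
Take $\theta=1/2$ in \eqref{eq:master}. Since $\log x\leq x-1$, its left side is at most $-d^2/2$. Thus $d^2\leq2k\,(h_m(a)-h_\mu(a))$.
\end{proof}

\section{Non-Escape of Mass}
\begin{thm}\label{thm:escape}
In the setting of \S\ref{sec:arith}, suppose that $a\in\mathbf{G}(\mathbb{Q})$ is $\mathbb{Q}_p$-regular and semisimple. Let $\mu_i$ be $a$-invariant probability measures converging weak-$*$ to a measure $\mu$, and put $h=\limsup_ih_{\mu_i}(a)$. Then
\[
\mu(Y)\geq1-2r\frac{h_m(a)-h}{-\log\eta(a)}.
\]
\end{thm}
\begin{proof}
Fix a tidy $K$, an integer $k\geq1$ and $\theta\in(0,1]$ with $\theta\geq\lambda_K(a^k)$. Given $\delta>0$, choose a continuous compactly supported $\chi\colon Y/K\to[0,1]$ with $m(1-\chi)\leq\delta^2$. Put $\rho\coloneqq1+(1-\chi)/\delta$, so that $m(\rho)\leq1+\delta$.

Let $g$ be the integrand in \eqref{eq:master}. Then $g\leq\delta$ everywhere, and off the support of $\chi$ it equals a constant $g_\infty\leq\log(\theta+\delta)$. As $g-g_\infty$ is continuous with compact support,
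\begin{align*}
-k\,(h_m(a)-h)\leq\lim_{i\to\infty}\mu_i(g)&=\mu(g)+(1-\mu(Y))\,g_\infty\\
&\leq\delta+(1-\mu(Y))\log(\theta+\delta).
\end{align*}
Letting $\delta\to0$ gives
\[
(1-\mu(Y))\,\frac{-\log\theta}{k}\leq h_m(a)-h.
\]
For $0<\varepsilon<1/2$ and large $k$, Theorem \ref{thm:decay}(b) allows $\theta=c\,\eta(a)^{k(1/2-\varepsilon)/r}$. Now let $k\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{EMMV20}
\bibitem[Car26]{Carrand} J. Carrand, \emph{Entropy structures with continuous partitions of unity}, arXiv:2603.29720.
\bibitem[Clo03]{Clozel} L. Clozel, \emph{D\'emonstration de la conjecture $\tau$}, Invent. Math. 151 (2003).
\bibitem[COU01]{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001).
\bibitem[DV75]{DV} M. D. Donsker and S. R. S. Varadhan, \emph{Asymptotic evaluation of certain Markov process expectations for large time, I}, Comm. Pure Appl. Math. 28 (1975).
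\bibitem[EL10]{EL} M. Einsiedler and E. Lindenstrauss, \emph{Diagonal actions on locally homogeneous spaces}, Clay Math. Proc. 10 (2010).
\bibitem[EMMV20]{EMMV} M. Einsiedler, G. Margulis, A. Mohammadi and A. Venkatesh, \emph{Effective equidistribution and property $(\tau)$}, J. Amer. Math. Soc. 33 (2020).
\bibitem[EMV13]{EMV} J. Ellenberg, Ph. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, in Automorphic Representations and $L$-Functions, Tata Inst. Fund. Res., 2013.
\bibitem[FJS21]{FJS} J. Fan, B. Jiang and Q. Sun, \emph{Hoeffding's inequality for general Markov chains and its applications to statistical learning}, J. Mach. Learn. Res. 22 (2021).
\bibitem[GMO08]{GMO} A. Gorodnik, F. Maucourant and H. Oh, \emph{Manin's and Peyre's conjectures on rational points and adelic mixing}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
\bibitem[Hoe63]{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963).
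\bibitem[Kac26]{Kac} O. Kachaiev, \emph{A short operator proof of Hoeffding inequalities for Markov chains}, arXiv:2609.23098.
\bibitem[Kah95]{Kahale} N. Kahale, \emph{Eigenvalues and expansion of regular graphs}, J. ACM 42 (1995).
\bibitem[Kha17]{Kh} I. Khayutin, \emph{Large deviations and effective equidistribution}, Int. Math. Res. Not. (2017). Numbering as in arXiv:1511.03452.
\bibitem[KM26]{KM} T. Kim and R. Mor, \emph{Large deviations and applications in homogeneous dynamics}, arXiv:2610.32814.
\bibitem[LP04]{LP} C. A. Le\'on and F. Perron, \emph{Optimal Hoeffding bounds for discrete reversible Markov chains}, Ann. Appl. Probab. 14 (2004).
\bibitem[Mia14]{Mia} B. Miasojedow, \emph{Hoeffding's inequalities for geometrically ergodic Markov chains on general state space}, Statist. Probab. Lett. 87 (2014).
\bibitem[Oh02]{Oh} H. Oh, \emph{Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants}, Duke Math. J. 113 (2002).
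\bibitem[R\"uh16]{Ruhr} R. R\"uhr, \emph{Effectivity of uniqueness of the maximal entropy measure on $p$-adic homogeneous spaces}, Ergodic Theory Dynam. Systems 36 (2016).
\bibitem[Vad12]{Vadhan} S. Vadhan, \emph{Pseudorandomness}, Found. Trends Theor. Comput. Sci. 7 (2012).
\bibitem[Wal82]{Walters} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.
\bibitem[Wil94]{Willis} G. Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. 300 (1994).
\bibitem[You90]{Young} L.-S. Young, \emph{Some large deviation results for dynamical systems}, Trans. Amer. Math. Soc. 318 (1990).
\end{thebibliography}

\end{document}
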